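\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.25cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{What Time Can Tell:\\ Attrition, Relays, and Learning in Dynamic Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies dynamic signaling without commitment when the receiver never revives a type she has ruled out. Starkov (2023) argues that, with short periods, payoff-relevant signaling can only be attrition of the lowest type. We describe the structure of all equilibria under his assumptions, for every period length below an explicit bound, and find a second form of signaling, the relay. Relays can reveal any finite number of types almost perfectly. For additive payoffs we give necessary and sufficient conditions under which attrition is the only form. For separable payoffs under regularity conditions, we determine exactly which distributions of long-run beliefs arise as periods shrink. This also settles existence of equilibrium outside a boundary set of priors.
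\end{abstract}

\section{Introduction}

A regulator watches a firm keep its prices low for years. An employer sees that a candidate stayed in school when he could have left. Each observer would like to infer something from a costly choice, yet the choice could have been reversed at any moment. If one day of low prices proved that a firm had no market power, a monopolist would supply that day and then raise its price. This difficulty goes back to Admati and Perry (1987). How much can the observer learn in spite of it?

Starkov (2023) studies this question in a general model with finitely many types, payoffs that increase in reputation and satisfy single crossing, and beliefs whose support never grows. His main theorem says that, as the period length $dt$ vanishes, all payoff-relevant signaling is \emph{attrition}: the lowest type randomizes between revealing himself and imitating everyone else. He concludes that the receiver cannot learn to tell the higher types apart, and he leaves existence of equilibrium open.

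This paper has three main results. Theorem \ref{thm:structure} describes every equilibrium of that model for every $dt$ below an explicit bound. The types form a chain of overlapping blocks, and the members of a block share an optimal strategy. Consecutive blocks are joined by a \emph{relay}: the few remaining low types leave together with many senders of the next type $k$, after which $k$ is the lowest type among those who stay. Joining two blocks in this way requires the leaving types to agree, almost exactly, on a myopically optimal action. If they disagree, Starkov's conclusion holds uniformly over priors and equilibria (Corollary \ref{cor:attrition}).

If they agree, it can fail. In a repeated version of the model of Spence (1973), relays reveal all types with arbitrary accuracy, for every prior and every $dt$ (Proposition \ref{prop:spence}). So Theorem 2 and Corollary 2 of Starkov (2023), read as statements about all equilibria with small $dt$, need an additional hypothesis.\footnote{Numbering follows the arXiv version. The last step in the proof of Lemma 3 there treats convergence of a nondegenerate belief to a point mass as a contradiction. That is valid if the belief is held fixed as $dt$ varies, but equilibrium beliefs may depend on $dt$.} Theorem \ref{thm:iff} identifies the exact hypotheses when payoffs are additive in reputation and cost. It also shows that single crossing of flow payoffs cannot replace single crossing of lifetime payoffs.

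Theorem \ref{thm:learning} determines what can be learned. Call a belief \emph{poolable} if, at that reputation, some mix of actions gives every type at least what he would get with the worst reputation. Under regularity conditions, the limit distributions of long-run beliefs are exactly those that average to the prior and are supported on poolable beliefs and the point mass on the lowest type. This set can be large even when attrition is the only payoff-relevant form of signaling. In Starkov's own numerical example, the regulator can learn to identify all three types of firm with probability above $99\%$.

Our model, the definition of attrition, and the interval property in Lemma \ref{lem:interval} are taken from Starkov (2023). The support restriction is that of Osborne and Rubinstein (1990); Madrigal, Tan and Werlang (1987) show that such restrictions can destroy existence. Kaya (2009) obtains separation without it. Gradual exit appears with two types in N\"oldeke and van Damme (1990), where the least-cost separating outcome emerges in the limit, and in Dilm\'e and Li (2016). Fuchs and Skrzypacz (2010) obtain gradual screening of a continuum of types. Kartik, Lee and Rappoport (2024) show that single crossing over lotteries forces a two-dimensional payoff structure, and part of Theorem \ref{thm:iff} is an equilibrium counterpart of their result.

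The construction behind Theorem \ref{thm:learning} alternates small revelations with phases that reset continuation values. This idea comes from P\k{e}ski (2008, 2014), and Pei (2021) uses slow learning with myopic receivers. Those papers characterize payoffs and impose no support restriction. Compensating reputation with costly actions recalls the burned money of Austen-Smith and Banks (2000). Koessler, Laclau and Tomala (2025) give a belief-based analysis of static signaling.

Section \ref{sec:model} presents the model. Section \ref{sec:structure} describes equilibrium signaling, and Section \ref{sec:learning} characterizes informational outcomes. Section \ref{sec:app} contains applications, and Section \ref{sec:concl} concludes. Proofs are in Appendix A, except for the labor market construction, which is in Appendix B.

\section{Model}\label{sec:model}

\subsection{Primitives}

Periods $t=0,1,\dots$ have length $dt$, and the discount factor is $\beta=e^{-r\,dt}$. A sender has a persistent type $\theta\in\Theta=\{1,\dots,n\}$, $n\ge2$, drawn from a full-support prior $p_0$. We write $[i,k]$ for $\{i,\dots,k\}$ and $\delta_\theta$ for the point mass on $\theta$.

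In each period the sender picks an action $a$ from a compact metric space $A$. A public outcome $x$ is then drawn from a countable set with probabilities $f_\theta(x\mid h,a)$, where the history $h$ lists past actions and outcomes. The support of $f_\theta(\cdot\mid h,a)$ does not depend on $\theta$. If $x$ takes a single value, we say that there are \emph{no outcomes}.

A myopic receiver updates her belief and responds. Substituting her response gives the sender's flow payoff $u(a,p,\theta)$, where $p$ is her belief after the current action and outcome. The function $u$ is bounded, upper semicontinuous in $a$, and independent of $dt$. The sender maximizes the expectation of $(1-\beta)\sum_t\beta^tu$. Let
\[
m_\theta(p)=\max_{a\in A}u(a,p,\theta),
\]
and call the maximizers the \emph{bliss actions} of $\theta$ at $p$.

\subsection{Equilibrium Concept}

At each history each type mixes over countably many actions. We consider perfect Bayesian equilibria: every type's strategy is optimal at every history, and beliefs $p(h)$ follow Bayes' rule where it applies.

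Let $S(h)$ be the support of $p(h)$, and let $S(h,a)$ be the set of types in $S(h)$ who play $a$ at $h$ with positive probability. The action $a$ is \emph{on path} at $h$ if $S(h,a)\ne\emptyset$. In that case $p(h,a)$ is the belief after $a$ and before the outcome. The action \emph{reveals} $\theta$ if $S(h,a)=\{\theta\}$. A history is on path if all its actions were.

Write $U_\theta(\sigma\mid h)$ for the continuation payoff from a pure strategy $\sigma$, $V_\theta(h)$ for its supremum, and $V_\theta(a\mid h)$ for the supremum given that $a$ is played at $h$. Action $a$ is \emph{optimal} for $\theta$ at $h$ if $V_\theta(a\mid h)=V_\theta(h)$. Two strategies are \emph{payoff-equivalent} at $h$ if they give every type the same payoff there. When no history is named, we mean the initial one.

\subsection{Assumptions}

The assumptions are those of Starkov (2023), stated in the form in which we use them.
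\begin{description}
\item[(MON)] $u$ is weakly increasing in $p$ in the order of first-order stochastic dominance (FOSD), and $u(a,p,\theta)>u(a,\delta_\theta,\theta)$ whenever $p$ strictly dominates $\delta_\theta$.
\item[(NDOC)] If $h'$ follows $h$, then $S(h')\subseteq S(h)$.
\item[(SC)] If $h$ is on path and each of $\sigma,\sigma'$ is optimal at $h$ for some type, then $D(\theta)=U_\theta(\sigma\mid h)-U_\theta(\sigma'\mid h)$ either is identically zero, or has monotone sign and at most one zero.
\end{description}
We maintain (MON), and (NDOC) is part of the word ``equilibrium''. In all equilibria that we construct, an off-path action at $h$ leads to the belief $\delta_{\min S(h)}$ forever, and each type then plays a bliss action.

\section{Structure of Equilibrium Signaling}\label{sec:structure}

\subsection{Blocks and Relays}

\begin{definition}
A \emph{relay at $k$} is an on-path history $h$ with two on-path actions $a^-$ and $a^+$ such that
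\[
\min S(h,a^-)<\max S(h,a^-)=k=\min S(h,a^+).
\]
\end{definition}

The bounds below use the following constants:
\begin{align*}
K&=\max_\theta\big[\sup u(\cdot,\cdot,\theta)-\inf u(\cdot,\cdot,\theta)\big],
&g&=\min_{j<n}\big[m_j(\delta_{j+1})-m_j(\delta_j)\big],\\
\gamma(\theta,k)&=m_\theta(\delta_k)+m_k(\delta_k)-\max_a\big[u(a,\delta_k,\theta)+u(a,\delta_k,k)\big],
&\rho&=\inf_{h,a,\theta,\theta'}\sum_x\sqrt{f_\theta f_{\theta'}}.
\end{align*}
By (MON), $g>0$. The \emph{conflict} $\gamma(\theta,k)\ge0$ vanishes exactly when $\theta$ and $k$ have a common bliss action at $\delta_k$. We have $\rho=1$ if outcomes are uninformative, and $\rho\to1$ as $dt\to0$ if news arrives at a bounded rate. Finally, let $\lambda\geq0$ be the largest number such that
\[
m_\theta(\delta_k)-m_\theta(p)\ge\lambda(1-p(k))\quad\text{whenever $\theta\le k$ and $p$ is supported on $[1,k]$.}
\]
It is positive in both of our applications.

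\begin{theorem}\label{thm:structure}
Suppose $(1-\beta)K<g$, and fix any prior and any equilibrium satisfying (SC). There are cutoffs $1=k_0<k_1<\dots<k_M=n$ and pure strategies $\sigma_1,\dots,\sigma_M$ with the following properties.
\begin{enumerate}
\item $\sigma_i$ is optimal for exactly the types in the block $[k_{i-1},k_i]$.
\item Let $a$ be on path at an on-path history $h$. Either $a$ reveals a cutoff type, or $a$ is played at $h$ by a strategy that reaches $h$ and is payoff-equivalent to some $\sigma_i$. In the latter case $a$ is optimal at $h$ for the whole of block $i$.
\item Suppose that $i<M$, or that $i=M$ and type $n$ is revealed on path. Then there is a relay at $k_i$, and
\[
\gamma(\theta,k_i)\le4K(1-\beta\rho^2)\qquad\text{for all }\theta\in[k_{i-1},k_i].
\]
\item At every relay, at any $k$, the belief $q=p(h,a^-)$ satisfies $\lambda(1-q(k))\le(1-\beta)K$.
\end{enumerate}
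\end{theorem}

Thus adjacent types always share an optimal strategy. At a relay, any type can play $a^+$ once and keep a reputation of at least $k$ forever. The types who play $a^-$ must do almost as well. Their pool must therefore consist almost entirely of type $k$, and its actions must be almost myopically optimal for all its members.

\subsection{When Attrition Is the Only Form}

\emph{Payoff-relevant signaling} happens at $h$ if $V_\theta(a\mid h)\ne V_\theta(a'\mid h)$ for some $\theta\in S(h)$ and some on-path $a,a'$. The next definition records the conclusion of Starkov's Theorem 2.

\begin{definition}
An equilibrium has \emph{attrition form} if the following hold at every on-path $h$ with payoff-relevant signaling, where $\ell=\min S(h)$.
\begin{enumerate}
\item Type $\ell$ plays every on-path action.
\item Some on-path action reveals $\ell$, and an on-path action does so if and only if it is a bliss action of $\ell$ at $\delta_\ell$.
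\item All other on-path actions are optimal for all types in $S(h)$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:attrition}
Suppose $(1-\beta)K<g$ and $\gamma(1,k)>4K(1-\beta\rho^2)$ for all $k\ge2$. In every equilibrium satisfying (SC), each on-path action at an on-path history either reveals type $1$ or is optimal for all types. The equilibrium has attrition form.
\end{corollary}

The corollary rests on single crossing and on conflict between bliss actions. For additive payoffs, both are necessary. Let
\begin{equation}\label{eq:additive}
u(a,p,\theta)=w(p)-c(a,\theta),\qquad w(p)=\sum_\theta p(\theta)w_\theta,\qquad w_1<\dots<w_n,
\end{equation}
where $c$ is continuous in $a$ and normalized so that $\min_ac(a,\theta)=0$.

\begin{theorem}\label{thm:iff}
Let $n\ge3$, let there be no outcomes, and suppose some action $\hat a$ satisfies $c(\hat a,1)>\dots>c(\hat a,n)>0$. The following are equivalent.
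\begin{enumerate}
\item[(a)] For every $w$ there is $\overline{dt}>0$ such that, for all $dt<\overline{dt}$ and all priors, every equilibrium has attrition form.
\item[(b)] $c(a,\theta)=c_0(a)+c_1(a)\psi(\theta)+c_2(\theta)$ with $\psi$ strictly increasing, and types $1$ and $2$ have no common bliss action.
\end{enumerate}
\end{theorem}

For example, take $n=3$ and $A=[0,4]$. The costs $(a-\theta)^2$ and $(a-\theta)^4$ both have strictly decreasing differences and distinct bliss actions. Statement (a) holds for the first and fails for the second.

\section{Informational Outcomes}\label{sec:learning}

Beliefs form a martingale and so converge to a limit $p_\infty$. The \emph{informational outcome} of an equilibrium is the distribution of $p_\infty$. Let $\mathcal E_{dt}(p_0)$ be the set of informational outcomes of all equilibria.

In this section $n\ge3$ and there are no outcomes. We use the separable payoffs of Starkov (2023, Section 5.1), with some regularity.
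\begin{description}
\item[(SEP)] $u(a,p,\theta)=\phi_0(a,p)+\phi_1(a,p)\psi(\theta)$ with $\psi$ strictly monotone. The function $u$ is continuous in $(a,p)$ and strictly FOSD-increasing in $p$, and $A$ is connected.
\end{description}
Then payoff differences are affine in $\psi$, so (SC) holds. Every type's payoff is a fixed convex combination of the payoffs of types $1$ and $n$. Define
\[
\bar u(a,p)=\big(u(a,p,1)-m_1(\delta_1),\ u(a,p,n)-m_n(\delta_1)\big),\qquad F(p)=\conv\{\bar u(a,p):a\in A\}.
\]
\begin{description}
\item[(DIM)] For every $p$, the set $F(p)\subset\R^2$ has nonempty interior.
\end{description}
The set of \emph{poolable} beliefs is the closed set
\[
\Pi=\{p:F(p)\cap\R^2_+\ne\emptyset\}.
\]
It need not be convex. It contains $\delta_1$ exactly when types $1$ and $n$ share a bliss action at $\delta_1$, and then it contains every belief. Let $\mathcal M(p_0)$ be the set of distributions on $\Pi\cup\{\delta_1\}$ with mean $p_0$. We metrize weak convergence of distributions in any way.

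\begin{theorem}\label{thm:learning}
Assume (SEP) and (DIM). Suppose that $\gamma(1,k)>0$ for all $k\ge2$, or that $\delta_1\in\Pi$.
\begin{enumerate}
\item There is $\overline{dt}>0$ such that $\mathcal E_{dt}(p_0)\subseteq\mathcal M(p_0)$ for all $dt<\overline{dt}$ and all $p_0$.
\item If $p_0$ is in the interior of $\conv(\Pi\cup\{\delta_1\})$, then $\mathcal E_{dt}(p_0)\to\mathcal M(p_0)$ in the Hausdorff metric as $dt\to0$.
\end{enumerate}
\end{theorem}

Since poolability is preserved by FOSD improvements, the following is immediate.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:learning}, for small $dt$ an equilibrium exists if $p_0$ is in the interior of $\conv(\Pi\cup\{\delta_1\})$, and none exists if $p_0$ is outside this set. Full revelation of all types is a limit of informational outcomes if and only if $\delta_2\in\Pi$.
\end{corollary}

In the equilibria we construct, the only payoff-relevant signaling is attrition of type $1$. All other information is conveyed by choices that leave every type indifferent, because a slightly better reputation is offset by slightly worse future actions. Such choices can change the value of the sender's reputation, and many small changes add up.

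\section{Applications}\label{sec:app}

\subsection{Price Signaling}

In Starkov's Appendix B, a firm facing competitive pressure $\theta\in\{1,2,3\}$ sets a price $a$ and risks a fine. With his parameters,
\[
u(a,p,\theta)=a\,z(p)-\theta a^2,\qquad z(p)=0.65+\tfrac{0.35}{3}\,\mathbb E_p[\theta].
\]
Take $A=[0.1,1]$. Then (SEP) and (DIM) hold. The bliss prices $z(p)/(2\theta)$ lie in $A$ and are distinct, so $\gamma(1,k)>0$ for $k\ge2$.

Write $z_1=z(\delta_1)$. Since $u$ is concave in $a$, a belief is poolable exactly when some price satisfies
\[
z(p)\ge\max\Big\{a+\frac{z_1^2}{4a},\ 3a+\frac{z_1^2}{12a}\Big\}.
\]
The right side is smallest at $a=z_1/\sqrt{12}$, where it equals $2z_1/\sqrt3$. Hence $\Pi=\{p:\mathbb E_p[\theta]\ge\theta^*\}$ with $\theta^*\approx2.0166$. For small $dt$, an equilibrium exists if $\mathbb E_{p_0}[\theta\mid\theta\ge2]>\theta^*$ and does not exist under the reverse strict inequality.

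One limit outcome is supported on $\delta_1$, $\delta_3$, and the belief on $\{2,3\}$ with mean $\theta^*$. At Starkov's prior $(0.63,0.185,0.185)$, the regulator's best guess of the type is then wrong with probability about $0.003$.

\subsection{Labor Market Signaling}

Consider \eqref{eq:additive} with no outcomes, effort $a\in[0,\bar a]$, and $c(a,\theta)=\kappa_\theta a$, where $\kappa_1>\dots>\kappa_n>0$. Here (MON) and (SC) hold, and zero effort is everyone's bliss action. Assume $\kappa_n\bar a>w_n-w_1$.

\begin{proposition}\label{prop:spence}
Let $n\ge3$. Fix any prior, any $dt$, and any integer $T$ with $\beta^T\le1-(w_n-w_1)/(\kappa_n\bar a)$. For all small $s>0$ there is an equilibrium in which type $j$ stops exerting effort in period $(j-1)T$ with probability at least $1-s$. Every on-path history with two on-path actions features payoff-relevant signaling. There is a relay at each of $2,\dots,n-1$, and the equilibrium does not have attrition form.
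\end{proposition}

Letting $dt,s\to0$ with $T\,dt$ bounded gives full separation in finite time. If also $\bar a\to\infty$ and $\beta^T\to1$, discounted efforts converge to the least-cost separating levels of Riley (1979).

\section{Conclusion}\label{sec:concl}

A receiver who never reconsiders an excluded type can still learn a great deal from a sender who cannot commit. Whether payoff-relevant signaling goes beyond attrition depends on whether the low types agree about what to do once signaling is over. When they disagree, and payoffs are regular, poolability is the only limit on learning.

Theorem \ref{thm:learning} has a narrower scope than Theorem \ref{thm:structure}. We have not characterized the full set of informational outcomes with informative news, with bliss actions shared by only some types, or when (DIM) fails, as it does in the labor market model. Existence at priors on the boundary of $\conv(\Pi\cup\{\delta_1\})$ also remains open.

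\begin{thebibliography}{99}\small
\bibitem{AP} Admati, A. and M. Perry (1987). Strategic delay in bargaining. \emph{Review of Economic Studies} 54.
\bibitem{AB} Austen-Smith, D. and J. Banks (2000). Cheap talk and burned money. \emph{Journal of Economic Theory} 91.
\bibitem{Bl} Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6.
\bibitem{DL} Dilm\'e, F. and F. Li (2016). Dynamic signaling with dropout risk. \emph{AEJ: Microeconomics} 8.
\bibitem{FS} Fuchs, W. and A. Skrzypacz (2010). Bargaining with arrival of new traders. \emph{American Economic Review} 100.
\bibitem{KLR} Kartik, N., S. Lee and D. Rappoport (2024). Single-crossing differences in convex environments. \emph{Review of Economic Studies} 91.
\bibitem{Ka} Kaya, A. (2009). Repeated signaling games. \emph{Games and Economic Behavior} 66.
\bibitem{KLT} Koessler, F., M. Laclau and T. Tomala (2025). A belief-based approach to signaling. Working paper.
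\bibitem{MTW} Madrigal, V., T. Tan and S. Werlang (1987). Support restrictions and sequential equilibria. \emph{Journal of Economic Theory} 43.
\bibitem{NvD} N\"oldeke, G. and E. van Damme (1990). Signalling in a dynamic labour market. \emph{Review of Economic Studies} 57.
\bibitem{OR} Osborne, M. and A. Rubinstein (1990). \emph{Bargaining and Markets}. Academic Press.
\bibitem{Pei} Pei, H. (2021). Trust and betrayals: Reputational payoffs and behaviors without commitment. \emph{Theoretical Economics} 16.
\bibitem{P08} P\k{e}ski, M. (2008). Repeated games with incomplete information on one side. \emph{Theoretical Economics} 3.
\bibitem{P14} P\k{e}ski, M. (2014). Repeated games with incomplete information and discounting. \emph{Theoretical Economics} 9.
\bibitem{Ri} Riley, J. (1979). Informational equilibrium. \emph{Econometrica} 47.
\bibitem{So} Sorin, S. (1986). On repeated games with complete information. \emph{Mathematics of Operations Research} 11.
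\bibitem{Sp} Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of Economics} 87.
\bibitem{St} Starkov, E. (2023). Only time will tell: Credible dynamic signaling. \emph{Journal of Mathematical Economics} 109, 102894. arXiv:2007.09568.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proofs: Preliminaries}

Fix an equilibrium satisfying (SC), and let $\varepsilon=(1-\beta)K<g$. Since payoffs are bounded,
\[
V_\theta(h)-U_\theta(\sigma\mid h)=\mathbb E_\theta\sum_{t\geq0}\beta^t\big[V_\theta(h_t)-V_\theta(\sigma(h_t)\mid h_t)\big],
\]
where $h_t$ is the history reached $t$ periods after $h$. The set of histories that $\sigma$ reaches does not depend on $\theta$. So $\sigma$ is optimal for $\theta$ at $h$ if and only if it takes an action optimal for $\theta$ at every history it reaches from $h$. Likewise, every action that a type plays with positive probability is optimal for him. In particular, optimal pure strategies exist. We use these facts without further mention.

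\begin{lemma}\label{lem:floor}
At every on-path history $h$:
\begin{enumerate}
\item $V_\theta(h)\ge m_\theta(\delta_{\min S(h)})$ for all $\theta$;
\item if $a$ is on path and $\min S(h,a)\ge k$, then $V_\theta(h)\ge m_\theta(\delta_k)-\varepsilon$ for all $\theta$;
\item $\max S(h,a)\ge\min S(h,a')$ for any on-path $a,a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (NDOC), all beliefs after $h$ dominate $\delta_{\min S(h)}$. Repeating a bliss action at that belief gives part 1. Playing $a$ once and then applying part 1 gives part 2. For part 3, suppose $j=\max S(h,a)<\min S(h,a')$. All beliefs after $a$ are dominated by $\delta_j$, so $V_j(h)\le m_j(\delta_j)$. Part 2 gives $V_j(h)\ge m_j(\delta_{j+1})-\varepsilon>m_j(\delta_j)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:interval}
Suppose $\sigma$ is optimal at an on-path $h$ for types $i<k$. Then it is optimal for all of $[i,k]$. Any strategy that is optimal at $h$ for a type strictly between $i$ and $k$, or for two types in $[i,k]$, is payoff-equivalent to $\sigma$ at $h$.
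\end{lemma}

\begin{proof}
Let $\sigma'$ be optimal for $\theta$ with $i<\theta<k$. The difference $D$ in (SC) satisfies $D(i)\ge0\ge D(\theta)$ and $D(k)\ge0$. A monotone sign forces two zeros, so $D\equiv0$, and $\sigma$ is optimal for $\theta$. If $\sigma'$ is optimal for two types in $[i,k]$, then $D$ again has two zeros.
\end{proof}

Say that a set of types \emph{straddles} $j<n$ if it contains a type $\le j$ and a type $>j$. If $h$ is on path and $S(h)$ straddles $j$, then so does some $S(h,a)$; otherwise two on-path actions would violate Lemma \ref{lem:floor}(3). A \emph{$j$-link} is a pure strategy that picks such an action at every such history.

\begin{lemma}\label{lem:link}
Every $j$-link is optimal for types $j$ and $j+1$.
\end{lemma}

\begin{proof}
For $S$ straddling $j$, let $I(S)$ be the interval from its largest element $\le j$ to its smallest element $>j$. This interval grows as $S$ shrinks. Let $\sigma$ be a $j$-link. We show that $\sigma$ is optimal for all of $I(S(h))$ at each on-path $h$ whose support straddles $j$. The proof is by downward induction on the size of $I(S(h))=[i,k]$.

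Let $h'$ be reached by $\sigma$ from $h$, let $a=\sigma(h')$, and let $I'=I(S(h',a))\supseteq[i,k]$. If $I'=[i,k]$, then $i$ and $k$ play $a$, so $a$ is optimal for both. Otherwise $I'$ is larger. Its two endpoints play $a$, and by induction $\sigma$ is optimal for them after every outcome. Hence $\sigma$ is optimal for them at $h'$. By Lemma \ref{lem:interval} it is optimal there for $i$ and $k$, and so is $a$.

Thus $\sigma$ is optimal at $h$ for $i$ and $k$, and therefore for $[i,k]$. At the initial history, $I(\Theta)=\{j,j+1\}$.
\end{proof}

\subsection{Proofs: Structure of Equilibrium Signaling}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
\textbf{Statement 1.} By Lemmas \ref{lem:interval} and \ref{lem:link}, all $j$-links are payoff-equivalent, and the types for whom they are optimal form an interval $B_j\supseteq\{j,j+1\}$. If $B_j$ contains $j'$ and $j'+1$, then $j$-links and $j'$-links are payoff-equivalent, so $B_j=B_{j'}$. The distinct intervals $B_j$ therefore have the form $[k_{i-1},k_i]$. Let $\sigma_i$ be a link for block $i$.

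\textbf{Statement 2.} If $S(h,a)$ has two or more elements, it straddles some $j$, and so do all earlier supports. Then some $j$-link reaches $h$ and plays $a$. If instead $a$ reveals a type $\theta$ that is not a cutoff, then $\theta$ played every action leading to $(h,a)$. So some strategy optimal for $\theta$ reaches $h$ and plays $a$. By Lemma \ref{lem:interval} it is payoff-equivalent to the strategy of his block.

\textbf{Statement 3.} Let $k=k_i$. We first find a $(k-1)$-link $\sigma$ that reaches a relay at $k$ and plays $a^-$ there.

If $i<M$, let $\sigma$ be a $(k-1)$-link that, whenever possible, picks an action whose support also straddles $k$. If this were possible at every history it reaches, $\sigma$ would agree at those histories with a $k$-link. It would then be optimal for $k+1\notin B_{k-1}$. So there is an earliest history $h$ reached by $\sigma$ where it is impossible, and $S(h)$ straddles both $k-1$ and $k$. Let $a^-=\sigma(h)$, and let $a^+$ be an action whose support straddles $k$. The first support does not straddle $k$, and the second does not straddle $k-1$. These actions form a relay at $k$.

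If $i=M$ and $n$ is revealed, take an on-path $(h,a^+)$ with $S(h,a^+)=\{n\}\ne S(h)$. Some $(n-1)$-link $\sigma$ reaches $h$. With $a^-=\sigma(h)$ we have a relay at $n$.

Now fix $\theta$ in block $i$ and put $L_\theta(a)=m_\theta(\delta_k)-u(a,\delta_k,\theta)\ge0$. The strategy $\sigma$ is optimal for $\theta$ at $h$, and all beliefs after $a^-$ are dominated by $\delta_k$. Lemma \ref{lem:floor}(2), applied to $a^+$, gives
\begin{equation}\label{eq:loss}
(1-\beta)\sum_{t\ge0}\beta^t\,\mathbb E_\theta L_\theta(\sigma(h_t))\le\varepsilon.
\end{equation}
The same holds for type $k$. Let $P$ and $Q$ be the laws of $h_t$ under $\theta$ and $k$. Induction on $t$ gives $\sum\sqrt{PQ}\ge\rho^t$. By Cauchy--Schwarz, $(\sum\sqrt{PQ})^2\le\sum\min(P,Q)\sum\max(P,Q)$, so $\sum\min(P,Q)\ge\rho^{2t}/2$. Since $L_\theta+L_k\ge\gamma(\theta,k)$, adding the two instances of \eqref{eq:loss} yields
\[
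\frac{(1-\beta)\,\gamma(\theta,k)}{2(1-\beta\rho^2)}\le2(1-\beta)K.
\]

\textbf{Statement 4.} Draw the type from $q$ and follow equilibrium play after $a^-$. Beliefs are supported on $[1,k]$ and form a martingale with mean $q$. The definition of $\lambda$ then gives
\[
\sum_\theta q(\theta)V_\theta(h)\le\sum_\theta q(\theta)m_\theta(\delta_k)-\lambda(1-q(k)).
\]
Combine this with Lemma \ref{lem:floor}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:attrition}]
Statement 3 with $i=1$ and $\theta=1$ shows that $M=1$ and that type $n$ is never revealed. Statement 2 then gives the first claim.

If payoff-relevant signaling happens at $h$, some on-path action is not optimal for some type, so it reveals type $1$. By Lemma \ref{lem:floor}(3), type $1$ plays every on-path action. An action $a$ that reveals him yields $(1-\beta)u(a,\delta_1,1)+\beta m_1(\delta_1)$. By Lemma \ref{lem:floor}(1), $a$ is a bliss action and $V_1(h)=m_1(\delta_1)$. Conversely, an on-path bliss action that did not reveal him would give him more than $m_1(\delta_1)$, by (MON) and Lemma \ref{lem:floor}(1).
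\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose (b) holds. Payoff differences between strategies are affine in $\psi$, so (SC) holds. A bliss action common to $1$ and $k\geq2$ would also be one for type $2$. Hence $\gamma(1,k)>0$, and Corollary \ref{cor:attrition} with $\rho=1$ gives (a). We now show that each part of (b) is necessary.

\textbf{Separability.} Let $C=\conv\{c(a,\cdot):a\in A\}\subset\R^n$, and let $L$ be the span of $C-C$ and the constant vector $\mathbf 1$. If every nonconstant $d\in L$ is strictly monotone, then $d\mapsto(d_1,d_2)$ is injective on $L$. So $\dim L\le2$ and $c$ has the stated form.

Otherwise take a nonconstant $d\in L$ that is not strictly monotone. If $d_i=d_{i+1}$ for some $i$, subtract that value from $d$. If not, then up to a change of sign $d_i>\max(d_{i-1},d_{i+1})$ for some $i$, and we subtract that maximum. In both cases the sets $P=\{\theta:d_\theta\ge0\}$ and $Q=\{\theta:d_\theta\le0\}$ straddle a common $j$. After positive scaling, $d=\alpha\mathbf 1-y+y'$ with $y,y'$ in the relative interior of $C$.

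For $\beta\ge n/(n+1)$, every point of $C$ is the discounted average cost of some action sequence (Sorin, 1986). To see this, write the point as an average of $n+1$ cost vectors, play the action with the largest weight, and repeat with the continuation, which lies in $C$. For $\beta$ near $1$, the relative interior points $y$ and $y'$ can be generated with any prescribed first action. Choose two such sequences with different first actions.

Choose $w_\theta\in[0,1]$ for $\theta\le j$ and $w_\theta$ very large for $\theta>j$. There are then beliefs $q,q'$ with supports $P,Q$ such that $w(q)-w(q')=\alpha$ and both values exceed $1+\max c$. Take the prior $(q+q')/2$, and let the two sequences be played so as to induce $q$ and $q'$. The payoff difference between the sequences is $d$, so every type picks one he prefers. Leaving the path yields at most $1$, which is less than staying. This is an equilibrium for all small $dt$. Signaling in period $0$ is payoff-relevant because $d\neq0$, yet no action reveals type $1$.

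\textbf{Conflict.} Let $a^*$ be a bliss action of types $1$ and $2$, and write $\hat c_\theta=c(\hat a,\theta)$. Choose $w$ with $w_n>w_2+\hat c_2$. For $\beta$ near $1$ there are beliefs $q$ with support $\{1,2\}$ and $q'$ with support $[2,n]$ such that
\[
w(q)=w_2-(1-\beta)\hat c_2/2,\qquad w(q')=w_2+\hat c_2.
\]
Put $q''=(\delta_2+q')/2$ and take the prior $(q+q'')/2$.

In period $0$, action $a^*$ induces $q$ and is repeated forever, while $\hat a$ induces $q''$. After $\hat a$, in period $1$, action $a^*$ induces $\delta_2$ and $\hat a$ induces $q'$; the chosen action is repeated forever. In this branch the value of type $\theta$ from period $1$ is $w_2+\max\{0,\hat c_2-\hat c_\theta\}$. Type $2$ is indifferent there, and higher types prefer $\hat a$. In period $0$, therefore, $\hat a$ yields
\[
w_2+(1-\beta)(\hat c_2/2-\hat c_\theta)+\beta\max\{0,\hat c_2-\hat c_\theta\}.
\]
This is below $w(q)$ for type $1$, equal to it for type $2$, and above it for higher types. Action $a^*$ yields $w(q)$ to types $1$ and $2$ and at most $w(q)$ to the others. Off-path actions in period $0$ or after $a^*$ yield at most $w_1<w(q)$. This is an equilibrium with payoff-relevant signaling in period $0$, and type $1$ does not play $\hat a$.
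\end{proof}

\subsection{Proofs: Informational Outcomes}

\begin{proof}[Proof of Theorem \ref{thm:learning}]
\textbf{Statement 1.} If $\delta_1\in\Pi$, every belief is poolable and there is nothing to prove. Otherwise Corollary \ref{cor:attrition} applies for small $dt$, uniformly in the prior. Consider an on-path play that never reveals type $1$ and along which beliefs converge. It is optimal for types $1$ and $n$ at every date. By Lemma \ref{lem:floor}(1), the discounted average of $\bar u$ from any date on lies in $\R^2_+$. By uniform continuity, its distance from $F(p_\infty)$ tends to zero. So $p_\infty\in\Pi$.

\textbf{Statement 2.} The set $\mathcal M(p_0)$ is compact. It therefore suffices to approximate each $\mu\in\mathcal M(p_0)$ by a distribution that lies in $\mathcal E_{dt}(p_0)$ for all small $dt$. Define
\[
G(p)=\inte F(p)\cap\R^2_{++},\qquad\Pi^\circ=\{p:p\text{ has full support and }G(p)\ne\emptyset\}.
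\]
By (DIM), $G(p)\neq\emptyset$ whenever $F(p)$ meets $\R^2_{++}$. By continuity, the set $\{(p,y):y\in\inte F(p)\}$ is open, so $\Pi^\circ$ is open.

\medskip\noindent\emph{Step 1: finite support.}
Let $N=\Pi^\circ$ if $\delta_1\in\Pi$, and $N=\Pi^\circ\cup\{\delta_1\}$ otherwise. Since $n\ge3$ and $\conv(\Pi\cup\{\delta_1\})$ has interior, $\Pi$ contains beliefs $p\ne\delta_n$. For each such $p$ and each $\eta\in(0,1]$, strict monotonicity gives $G((1-\eta)p+\eta\delta_n)\ne\emptyset$. It follows that $N$ is dense in $\Pi\cup\{\delta_1\}$, and so $p_0\in\inte\conv N$.

Approximate $\mu$ by a finitely supported distribution on $N$. Restore the mean $p_0$ by mixing in a small amount of another such distribution. We may thus assume that $\mu$ has finite support in $N$. Let $H$ be the convex hull of that support. Every belief in $H$ other than $\delta_1$ has full support, and $\delta_1\in H$ only if $\delta_1\notin\Pi$.

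\medskip\noindent\emph{Step 2: the boundary of $\Pi$.}
Partition $H$ into
\[
Z=H\setminus\Pi^\circ,\qquad B=\{p\in H\cap\Pi^\circ:0\in\inte F(p)\},\qquad Y=H\setminus(Z\cup B).
\]
The set $Z$ is compact, and $B$ is open in $H$. We claim that $Y$ is compact. If not, a sequence in $Y$ converges to some $q\in Z$. Then $q\in\Pi$, so $q$ has full support and $F(q)$ misses $\R^2_{++}$. Hence $\nu\cdot F(q)\le0$ for some nonzero $\nu\ge0$.

The bliss actions of types $1$ and $n$ at $\delta_1$ give points $y,y'\in F(q)$ with $y_1>0$ and $y'_2>0$. So both coordinates of $\nu$ are positive, and $y_2<0$, $y'_1<0$. By (DIM) we can move $y$ and $y'$ slightly within $F(q)$ so that $\nu\cdot y<0$ and $\nu\cdot y'<0$. The segment between them contains a point with equal coordinates, and these are negative.

Thus $F(q)$ meets the three open quadrants other than $\R^2_{++}$. For $p\in Y$ near $q$, the convex set $F(p)$ meets all four, so $0\in\inte F(p)$. This contradicts $p\in Y$ and proves the claim.

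By compactness of $Y$ there is $\eta>0$ such that, for each $p\in Y$, the sets $G(q)$ with $q\in H$ and $|q-p|\le2\eta$ have a common point. All these $q$ lie in $\Pi^\circ$.

\medskip\noindent\emph{Step 3: a tree of beliefs.}
We build a finite martingale tree in $H$ with root $p_0$, leaves in $\Pi^\circ\cup\{\delta_1\}$, and leaf distribution arbitrarily close to $\mu$. Each non-leaf node will be of one of two kinds.
\begin{itemize}
\item[(A)] The node and its children lie in $\Pi^\circ$, and their sets $G$ have a common point.
\item[(B)] The node lies in $B$ or is the root, and its children lie in $B\cup\{\delta_1\}$.
\end{itemize}

Represent beliefs by weights $\xi$ on the support of $\mu$, starting from $\mu$ itself. While two weights are positive, take the first two, $\xi_i$ and $\xi_j$. Transfer either $\min(\eta',\xi_i)$ from $i$ to $j$ or $\min(\eta',\xi_j)$ from $j$ to $i$, with probabilities that make the mean transfer zero. Choose $\eta'$ so that beliefs move by at most $\eta$. The smaller weight falls with probability at least $1/2$, so the process is almost surely absorbed with all weight on one point. By the martingale property, that point has law $\mu$. Truncate the process at a date by which it is absorbed with probability close to one.

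Split each unabsorbed leaf in $Z$ further, by transferring weight between two positive coordinates in both directions. In each direction stop at a point of $B$ if there is one, and otherwise when a weight vanishes. A segment that starts in $Z$ and misses $B$ stays in $Z$, because $Y$ and $Z$ are disjoint compact sets. The number of positive weights then falls. After finitely many repetitions, all these new leaves lie in $B\cup\{\delta_1\}$.

If a node or one of its children lies in $Y$, the node is of kind (A) by the choice of $\eta$. Every other node lies with its children in $B\cup Z$. Delete the nodes in $Z$ that are neither the root nor leaves, attaching their children to the nearest remaining ancestor. Merge siblings equal to $\delta_1$. The remaining non-leaf nodes are of kind (A) or (B).

\medskip\noindent\emph{Step 4: plans.}
Fix a bliss action $a^*$ of type $1$ at $\delta_1$. A \emph{plan} specifies on-path actions and their probabilities, together with a martingale of beliefs, each of which has full support or equals $\delta_1$. It attaches uniformly bounded vectors $v(h)\in\R^2_+$ to the full-support histories. We require
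\begin{equation}\label{eq:promise}
v(h)=(1-\beta)\bar u(a,p(h,a))+\beta v(h,a)
\end{equation}
for each on-path $a$ leading to a full-support belief. The belief $\delta_1$ may be induced only by $a^*$, and only when $v_1(h)=0$. The \emph{value} of the plan is $v$ at its first history.

Every plan is an equilibrium. Write $u(\cdot,\cdot,\theta)=(1-\zeta_\theta)u(\cdot,\cdot,1)+\zeta_\theta u(\cdot,\cdot,n)$ with $\zeta_\theta\in[0,1]$, and set
\[
W_\theta(h)=(1-\zeta_\theta)\big(v_1(h)+m_1(\delta_1)\big)+\zeta_\theta\big(v_2(h)+m_n(\delta_1)\big)\ \ge\ m_\theta(\delta_1).
\]
By \eqref{eq:promise}, each on-path action that preserves full support yields $W_\theta(h)$. Every other action yields at most $m_\theta(\delta_1)$. When $a^*$ induces $\delta_1$, it gives type $1$ exactly $W_1(h)$. So $W$ is a bounded solution of the Bellman equation. Type $\theta$ plays $a$ with probability $\Pr(a\mid h)\,p(h,a)(\theta)/p(h)(\theta)$, which is optimal and generates the stated beliefs.

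\medskip\noindent\emph{Step 5: steering values.}
For a node with belief $p\in\Pi^\circ$, call $y\in G(p)$ \emph{good} if it has a neighborhood with the following property. For all $\beta$ close enough to $1$, each point of the neighborhood is the value of a plan that starts at $p$ and whose informational outcome is the leaf distribution of the node's subtree.

Let $b=(1-\beta)/\beta$. If all types play $a$ at belief $p$, then \eqref{eq:promise} moves the value from $v$ to $v'=v+b(v-\bar u(a,p))$. Suppose the closed ball of radius $2R$ around $y$ lies in $G(p)$, and $|v-y|\le R$. As in Blackwell (1956), choose $a$ with $(\bar u(a,p)-y)\cdot(v-y)\ge2R|v-y|$. Then
\[
|v'-y|^2\le|v-y|^2-2bR|v-y|+2b^2K^2.
\]
Given any $R'\in(0,R]$, for small $b$ the iterates stay within $R$ of $y$ forever and come within $R'$ of $y$ in finite time.

There are two consequences. At a leaf, every point of $G(p)$ is good, since the types can pool forever. At any node, if $y$ is good, so are all points at distance less than $R$ from it. The good points thus form an open and relatively closed subset of the convex set $G(p)$. If one point is good, all are.

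\medskip\noindent\emph{Step 6: induction from the leaves.}
Suppose all points are good at the full-support children $p_i$ of a node $p$. By (DIM) and connectedness, every nonempty open subset of $A$ is infinite.

At a node of kind (A), let $y$ be a common point of the sets $G$. Induce the children by distinct actions $a_i$. For $v$ near $y$ and $\beta$ near $1$, each continuation $v+b(v-\bar u(a_i,p_i))$ is near $y$, which is good for $p_i$. So $y$ is good for $p$.

At a node of kind (B), choose $y^0=(0,z_0)$ with $z_0>0$ so small that $y^0\in\inte F(p_i)$ for all $i$, and $y^0\in\inte F(p)$ if $p\in B$. Choose distinct actions $a_i$ with $\bar u_1(a_i,p_i)<0$. They differ from $a^*$, because $\bar u_1(a^*,p_i)>0$. For small $\tau>0$,
\[
y^i=y^0+\tau\big(y^0-\bar u(a_i,p_i)\big)\in G(p_i).
\]
Let $v=(0,z)$ with $z$ near $z_0$. Induce the child $\delta_1$, if present, by $a^*$. Induce $p_i$ by $a_i$, and play $a_i$ for $T$ periods in all, where $\beta^{-T}\to1+\tau$ as $\beta\to1$. After $t\le T$ periods the continuation is
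\[
v+(\beta^{-t}-1)\big(v-\bar u(a_i,p_i)\big).
\]
It stays in $\R^2_+$ and ends near the good point $y^i$. So there is an open interval $J\ni z_0$ such that, for $\beta$ near $1$, every $(0,z)$ with $z\in J$ is the value of a plan with the required outcome. If the node is the root, we are done.

Otherwise $p\in B$. For small $\tau>0$, the point $y=(1-\tau)y^0+\tau\bar u(a^*,p)$ lies in $G(p)$. Start at any $v$ near $y$ and let all types repeat $a^*$. The continuation moves in steps of order $b$ along a ray that meets the vertical axis near $y^0$, and it stays in $\R^2_+$ until then. Its last position $\hat v$ with $\hat v_1>0$ satisfies $\hat v_1\le(1-\beta)\bar u_1(a^*,p)$. The function $\bar u_1(\cdot,p)$ takes negative values and $A$ is connected, so some $a$ has $(1-\beta)\bar u_1(a,p)=\hat v_1$. Playing $a$ at $\hat v$ leads to a continuation $(0,z)$ with $z\in J$. Hence $y$ is good.

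The tree is finite, so for all $\beta$ near $1$ there is a plan at the root whose informational outcome is the leaf distribution.
\end{proof}

\section{Relay Equilibrium in the Labor Market Model}

This appendix proves Proposition \ref{prop:spence}. Put $d=\beta^T$ and $t_j=(j-1)T$. A sender who is still working in a period $t\in[t_j,t_{j+1})$ exerts effort $e_j$. One who has stopped exerts zero effort forever. Type $j<n$ stops at $t_j$ with probability $1-s$ and at $t_{j+1}$ with probability $s$. Type $n$ stops at $t_n$.

Let $\omega_j$ be the wage $w(p)$ of those who stop at $t_j$. Then $\omega_1=w_1$. For $j\ge2$ we have $w_{j-1}<\omega_j<w_j$, and $\omega_j\to w_j$ as $s\to0$. Those working in $[t_j,t_{j+1})$ have support $[j,n]$ and a wage $z_j\in(w_j,w_n)$. Define $e_j$ by the indifference of type $j$:
\[
(1-d)(z_j-\kappa_je_j)+d\,\omega_{j+1}=\omega_j.
\]
Then $0<\kappa_je_j\le(w_n-w_1)/(1-d)\le\kappa_j\bar a$, so this effort is feasible. Take $s$ small enough that
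\begin{equation}\label{eq:small}
w_j-\omega_j\le(1-\beta)\frac{d}{1-d}(\omega_{j+1}-w_j)\qquad\text{for all }j<n.
\end{equation}

As of $t_j$, type $\theta$ gains $(1-d)(\kappa_j-\kappa_\theta)e_j$ by stopping at $t_{j+1}$ instead of $t_j$. This has the sign of $\theta-j$, so the prescribed stopping dates are the best among $t_1,\dots,t_n$. Leaving the path after stopping, or in period $0$, raises no wage and saves no effort.

It remains to consider leaving the path after $\tau\in\{1,\dots,T\}$ periods of effort $e_j$. Let $\pi=z_j-\kappa_\theta e_j$. As of $t_j$, the deviation yields at most
\[
X=(1-\beta^\tau)\pi+\beta^\tau w_j,
\]
while stopping at $t_{j+1}$ yields $X'=(1-d)\pi+d\,\omega_{j+1}$. If $\pi\ge w_j$, then $X\le X'$. If $\pi<w_j\le X'$, then again $X\le X'$. In the remaining case $X'<w_j$, which means $w_j-\pi>\frac{d}{1-d}(\omega_{j+1}-w_j)$. Then \eqref{eq:small} gives
\[
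X\le w_j-(1-\beta)(w_j-\pi)\le\omega_j.
\]
So no deviation is profitable. At histories that a type does not reach, he faces a finite stopping problem, and we assign him a best reply.

Two actions are on path only on the working path at $t_1,\dots,t_{n-1}$, and there type $n$ strictly prefers to work. At $t_j$ with $2\le j\le n-1$, stopping has support $\{j-1,j\}$ and working has support $[j,n]$. This is a relay at $j$, at which the lowest remaining type does not play every on-path action. Finally, $(1-d)e_j\to(w_{j+1}-w_j)/\kappa_j$ as $s\to0$ and $d\to1$. These are the increments of the least-cost separating efforts. \qed

\end{document}
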